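\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\def\R{\mathbb R}
\def\vx{{\mathbf x}}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}

\title{A Computer-Free Proof of the Manickam-Mikl\'os-Singhi Threshold for Four-Term Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2pc}

\begin{abstract}
Let $f(k)$ be the least integer such that, for all $n\geq f(k)$, any $n$ real numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums.
Hartke and Stolee showed by computer that $f(k)=3k+2$ for $4\leq k\leq 7$.
We give a short, self-contained proof of the case $k=4$ by averaging over partitions.
For $k\in\{5,6,7\}$ our result is only partial: even granting the recent proofs of the Manickam-Mikl\'os-Singhi Conjecture, ten pairs $(n,k)$ still depend on the computation.
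\end{abstract}

\section{Introduction}

Suppose that real numbers $x_1,\dots,x_n$ have nonnegative sum.
How few of their \emph{$k$-sums}, the sums of $k$ terms with distinct indices, can be nonnegative?
When one term is $n-1$ and the rest are $-1$, there are exactly $\binom{n-1}{k-1}$.
Manickam, Mikl\'os, and Singhi predicted that this is the minimum once $n$ is moderately large.

\begin{conjecture}[Manickam-Mikl\'os-Singhi~\cite{MM,MS}]\label{conj:mms}
If $n\geq 4k$, then any $n$ real numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums.
\end{conjecture}

Write $f(k)$ for the least integer such that this bound holds for all $n\geq f(k)$.
Bier and Manickam~\cite{BM} showed that $f(k)$ is finite.
Alon, Huang, and Sudakov~\cite{AHS} gave a quadratic upper bound, and Pokrovskiy~\cite{P} a linear one.
Conjecture~\ref{conj:mms} has now been proved in preprints of Fan and Chen~\cite{FC}, of Iarovikova, Kupavskii, and Tian~\cite{IKT}, and of Wen and Lv~\cite{WL}.
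These do not determine $f(k)$.
It is known that $f(3)=11$ (see Chowdhury~\cite{C}), and the next four values were found by a branch-and-cut search.

\begin{theorem}[Hartke and Stolee~\cite{HS}]\label{thm:hs}
$f(4)=14$, $f(5)=17$, $f(6)=20$, and $f(7)=23$.
\end{theorem}

We know of no proof of any of these four values that avoids a computer.
For $k=4$, the appendix of~\cite{HS} records a machine-generated argument that lists more than two hundred $4$-sums with forced signs.
We replace it by the eight lines of Table~\ref{tab:main}.

\begin{theorem}\label{thm:main}
$f(4)=14$.
\end{theorem}

\textbf{We do not prove all of Theorem~\ref{thm:hs}.}
For $k\in\{5,6,7\}$ we prove the lower bound on $f(k)$, the cases $(n,k)=(21,6)$ and $(22,6)$, and the required count for a class of vectors in every case with $3k<n<4k$.
Section~\ref{sec:larger} says exactly what is left.

Our method is to mark the $t$ largest terms and to group the $k$-sums by how many marked terms they use.
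Each way of covering the terms by $k$-sets then gives a linear inequality among at most $k+1$ unknowns.
Averaging over partitions is classical in this problem~\cite{BM,MM,MS}, and Pokrovskiy~\cite{P} averaged over other hypergraphs.
The closest arguments to ours are in~\cite{FC} and~\cite[Lemma~12]{IKT}, where three negative terms are marked in this way to get an approximate bound at $n=3k+1$.
Splitting into cases by the number of nonnegative terms is also an old idea; see~\cite{MC}.
What we add is a choice of marks that depends on the vector, together with the two inequalities of Lemma~\ref{lma:extra}, which make the count exact.

Section~\ref{sec:marks} sets up the inequalities, Section~\ref{sec:four} proves Theorem~\ref{thm:main}, and Section~\ref{sec:larger} discusses larger $k$.

\subsection{Preliminaries}

Throughout, $\vx\in\R^n$ has $x_1\geq\cdots\geq x_n$ and $\sum_i x_i\geq0$.
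A set $S\subseteq[n]=\{1,\dots,n\}$ is \emph{nonnegative} if $\sum_{i\in S}x_i\geq0$, and $s_k(\vx)$ is the number of nonnegative $k$-sets.
We call the pair $(n,k)$ \emph{good} if $s_k(\vx)\geq\binom{n-1}{k-1}$ for every such $\vx$.
Equivalently, a uniformly random $k$-set is always nonnegative with probability at least $k/n$.
The next two lemmas are standard (see~\cite{BM,MM,C}); we include their proofs.

\begin{lemma}\label{lma:lower}
If $k\geq3$, then $(3k+1,k)$ is not good, so $f(k)\geq3k+2$.
\end{lemma}

\begin{proof}
Take $3k-2$ terms equal to $3$ and three terms equal to $-(3k-2)$.
A $k$-set is nonnegative exactly when it avoids the last three terms, and
\[
\binom{3k-2}{k}\Big/\binom{3k}{k-1}=\frac{8k^2-2}{9k^2-3k}=1-\frac{(k-1)(k-2)}{9k^2-3k}<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lma:lift}
If $(n,k)$ is good, then so are $(n+k,k)$ and $(dn,dk)$ for every positive integer $d$.
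In particular, since $(k,k)$ is good, $(n,k)$ is good whenever $k$ divides $n$.
\end{lemma}

\begin{proof}
Choose a random pair $S,T$ of disjoint $k$-sets from $n+k$ terms, and let $\mu$ be the probability that $S$ is nonnegative.
If $S$ is negative, the other $n$ terms have positive sum, so $T$ is nonnegative with conditional probability at least $k/n$.
Hence $\mu\geq(1-\mu)k/n$, that is, $\mu\geq k/(n+k)$.

Given $dn$ terms, split them at random into $n$ groups of size $d$ and choose $k$ groups at random.
Their union is a uniformly random $dk$-set.
Applying the hypothesis to the $n$ group sums shows that it is nonnegative with probability at least $k/n$.
\end{proof}

\section{Marked Terms}\label{sec:marks}

Fix $t<n$ and call the elements of $[t]$ \emph{marked}.
The \emph{type} of a $k$-set is the number of marked elements in it.
There are $c_h=\binom th\binom{n-t}{k-h}$ sets of type $h$.
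Let $p_h$ be the proportion of them that are nonnegative (zero if there are no such sets), so that
\[
s_k(\vx)=\sum_h c_hp_h .
\]
All our inequalities come from the following principle.

\begin{lemma}\label{lma:average}
Let $S_1,\dots,S_\ell$ be $k$-sets of types $h_1,\dots,h_\ell$.
Suppose that for every permutation $\pi$ of $[n]$ with $\pi([t])=[t]$, at least $d$ of $\pi(S_1),\dots,\pi(S_\ell)$ are nonnegative.
Then $p_{h_1}+\cdots+p_{h_\ell}\geq d$.
\end{lemma}

\begin{proof}
For a uniformly random such $\pi$, the set $\pi(S_j)$ is uniform among the sets of type $h_j$.
Take expectations.
\end{proof}

\subsection{Covering Inequalities}

We write $\cov{h_1,\dots,h_\ell}$ for the inequality $p_{h_1}+\cdots+p_{h_\ell}\geq1$.
For example, $\cov{1,2,2}$ is $p_1+2p_2\geq1$.

\begin{lemma}\label{lma:cover}
Let $0\leq h_1,\dots,h_\ell\leq\min\{k,t\}$.
Then $\cov{h_1,\dots,h_\ell}$ holds in each of the following cases.
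\begin{enumerate}
\item[\textup{(a)}] $\sum_jh_j=t$, and $x_{t+1}+\cdots+x_{t+r}\leq0$ for some $r$ with $1\leq r\leq n-\ell k$.
\item[\textup{(b)}] $\ell k\geq n$, $\sum_jh_j=t+\ell k-n$, and $x_t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), take disjoint $k$-sets of types $h_1,\dots,h_\ell$.
They cover every marked element and omit at least $r$ unmarked elements.
By the hypothesis and the ordering, any $r$ or more unmarked terms have nonpositive sum.

In case (b), we have $\sum_j(k-h_j)=n-t$.
Distribute the unmarked elements among $\ell$ sets, giving $k-h_j$ to the $j$th.
Then give the $j$th set the next $h_j$ entries of the cyclic list $1,\dots,t,1,\dots,t,\dots$.
Every element is covered, and only marked elements, whose terms are nonnegative, are repeated.

In both cases the $\ell$ resulting $k$-sums total at least $\sum_ix_i\geq0$, so one of them is nonnegative.
This remains true after any permutation preserving $[t]$, and Lemma~\ref{lma:average} applies.
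\end{proof}

\subsection{Four Marks}

\begin{proposition}\label{prop:four}
Let $3k<n<4k$ and $r=n-3k$.
If $x_5+\cdots+x_{4+r}\leq0$, then $s_k(\vx)\geq\binom{n-1}{k-1}$.
\end{proposition}

\begin{proof}
Take $t=4$ and put $a=(c_1-c_3)/2$.
We have $a\geq0$ because $\binom{n-4}{k-1}\geq\binom{n-4}{k-3}$.
Since $n\leq4k-1$, we also have
\[
a\leq2\binom{n-4}{k-1}=\frac{2(n-k-2)}{k-1}\binom{n-4}{k-2}\leq6\binom{n-4}{k-2}=c_2 .
\]
By Lemma~\ref{lma:cover}(a) we may form the combination
\[
a\,\cov{1,1,2}+c_3\,\cov{1,3}+\tfrac12(c_2-a)\,\cov{2,2}+c_4\,\cov{4},
\]
omitting terms of weight zero.
Its left side is $\sum_{h\geq1}c_hp_h\leq s_k(\vx)$.
The entries in each bracket sum to $4$, so its right side is $\frac14\sum_hhc_h$.
This is the number of $k$-sets containing a given marked element, namely $\binom{n-1}{k-1}$.
\end{proof}

This gives quick proofs of two known cases~\cite{MM,C} that we need.

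\begin{lemma}\label{lma:small}
The pairs $(7,2)$ and $(11,3)$ are good.
\end{lemma}

\begin{proof}
For $(7,2)$, use Proposition~\ref{prop:four} if $x_5\leq0$.
Otherwise $s_2(\vx)\geq\binom52>6$.

For $(11,3)$, use Proposition~\ref{prop:four} if $x_5+x_6\leq0$.
If $x_7+x_8>0$, then every triple in $[8]$ is nonnegative and $s_3(\vx)\geq56$.
Otherwise $x_5+x_6>0\geq x_7+x_8$, and we take $t=6$.
Then $p_3=1$, and $3p_2\geq1$ by Lemma~\ref{lma:cover}(a).
Thus $s_3(\vx)\geq75p_2+20p_3\geq45=\binom{10}2$.
\end{proof}

\section{Four-Term Sums}\label{sec:four}

In this section $k=4$.
Whenever $x_{t-3}+x_{t-2}+x_{t-1}+x_t\geq0$, every $4$-set of marked elements is nonnegative, and so
\begin{equation}
p_4\geq1. \tag{F}
\end{equation}

\subsection{Two Further Inequalities}

\begin{lemma}\label{lma:extra}
Let $n=15$.
If $t=5$ and $x_6+x_7+x_8\leq0$, then
\begin{equation}
5p_1+5p_2\geq3. \tag{P}
\end{equation}
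If $t=8$ and $x_9\leq0$, then
\begin{equation}
5p_2+2p_3\geq2. \tag{K}
\end{equation}
\end{lemma}

\begin{proof}
For (P), read marked elements and subscripts modulo $5$, and split the ten unmarked elements into pairs $U_1,\dots,U_5$.
Let $D_i=\{2i-1,2i\}\cup U_i$.
Let $E_i$ consist of the marked element $2i+3$ and three unmarked elements outside $U_i\cup U_{i+1}$.
The sets $D_i,D_{i+1},E_i$ are disjoint and omit just three elements, all unmarked.
The omitted terms have nonpositive sum, so one of the three sets is nonnegative.
There are five such triples of sets, and each of the ten sets lies in at most two of them.
Hence at least three of the ten sets are nonnegative.
Five have type $1$ and five have type $2$.

For (K), discard one unmarked element.
Split the other fourteen elements into one pair of marked elements and six pairs with one marked element each.
The seven pair sums have nonnegative total.
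Since $(7,2)$ is good, at least six of the $21$ unions of two pairs are nonnegative.
Fifteen of the unions have type $2$ and six have type $3$.

Both arguments hold after any permutation preserving $[t]$.
Lemma~\ref{lma:average} therefore gives $5p_1+5p_2\geq3$ and $15p_2+6p_3\geq6$, respectively.
\end{proof}

\subsection{Results Using Marked Terms}

\begin{table}[ht]
\centering
\scriptsize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|c|l|l|c}
$n$ & Case & $t$ & $c_1,c_2,c_3,c_4$ & Combination & Bound\\
\hline\hline
15 & $x_6+x_7+x_8\leq0$ & 5 & $600,450,100,5$ & $68\,(\mathrm P)+55\cov{1,2,2}+100\cov{1,1,3}+5\cov{1,4}$ & 364\\\hline
15 & $x_6+x_7+x_8>0\geq x_9$ & 8 & $280,588,392,70$ & $98\,(\mathrm K)+98\cov{2,3,3}+70\,(\mathrm F)$ & 364\\\hline
15 & $x_9>0$ & 9 & $180,540,504,126$ & $252\cov{2,2,3,3}^*+126\,(\mathrm F)$ & 378\\
\hline\hline
17 & $x_8\leq0$ & 7 & $840,945,350,35$ & $175\cov{1,2,2,2}+280\cov{1,1,2,3}$ & 560\\
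   & & & & $\quad{}+35\cov{1,1,1,4}+70\cov{2,2,3}$ & \\\hline
17 & $x_8>0\geq x_9$ & 8 & $672,1008,504,70$ & $252\cov{2,2,2,2}+252\cov{1,1,3,3}+70\,(\mathrm F)$ & 574\\\hline
17 & $x_9>0\geq x_{10}$ & 9 & $504,1008,672,126$ & $336\cov{2,2,2,3}+112\cov{3,3,3}+126\,(\mathrm F)$ & 574\\\hline
17 & $x_{10}>0\geq x_{11}$ & 10 & $350,945,840,210$ & $420\cov{2,2,3,3}+210\,(\mathrm F)$ & 630\\\hline
17 & $x_{11}>0$ & 11 & $220,825,990,330$ & $247\cov{2,3,3,3,3}^*+330\,(\mathrm F)$ & 577\\\hline
\end{tabular}
\caption{\label{tab:main}Lower bounds on $s_4(\vx)$. Starred brackets use Lemma~\ref{lma:cover}(b), and the others use Lemma~\ref{lma:cover}(a).}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lma:lower}, $f(4)\geq14$.
By Lemma~\ref{lma:lift}, it suffices to show that $(n,4)$ is good for $n\in\{14,15,16,17\}$.
That lemma gives $n=16$ directly, and it gives $n=14$ because $(7,2)$ is good.

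For $n=15$ and $n=17$, the cases in Table~\ref{tab:main} are exhaustive.
The inequalities in each line are valid in that case:
\begin{itemize}
\item (P) and (K) hold by Lemma~\ref{lma:extra}.
\item Unstarred brackets hold by Lemma~\ref{lma:cover}(a), with $r=3$ in the first line and $r=1$ elsewhere.
\item Starred brackets hold by Lemma~\ref{lma:cover}(b).
\item (F) holds in the second line because $x_6+x_7+x_8>0$ forces $x_5>0$. In the other lines that use it, $x_t>0$.
\end{itemize}
In each combination the coefficient of $p_h$ is at most $c_h$, and the constants add up to the number in the last column.
That number is therefore a lower bound on $s_4(\vx)$.
For instance, the second line reads
\[
s_4(\vx)\geq588p_2+392p_3+70p_4=98(5p_2+2p_3)+98(p_2+2p_3)+70p_4\geq196+98+70=364 .
\]
Since $\binom{14}3=364$ and $\binom{16}3=560$, both $(15,4)$ and $(17,4)$ are good.
\end{proof}

\section{Larger Values of $k$}\label{sec:larger}

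For $k\in\{5,6,7\}$, Lemma~\ref{lma:lower} gives the lower bound in Theorem~\ref{thm:hs}.
The upper bound asserts that $(n,k)$ is good for all $n\geq3k+2$.
Two of these cases follow at once from Lemmas~\ref{lma:lift} and~\ref{lma:small}.

\begin{proposition}
The pairs $(21,6)$ and $(22,6)$ are good.
\end{proposition}

\begin{proof}
They are $(3\cdot7,\,3\cdot2)$ and $(2\cdot11,\,2\cdot3)$.
\end{proof}

The cases with $n\geq4k$ are instances of Conjecture~\ref{conj:mms}, for which we refer to~\cite[Theorem~4]{IKT}.
That result is used nowhere else in this paper.
What remains of Theorem~\ref{thm:hs} is that the ten pairs
\[
(17,5),\ (18,5),\ (19,5),\qquad(20,6),\ (23,6),\qquad(23,7),\ (24,7),\ (25,7),\ (26,7),\ (27,7)
\]
are good.
Proposition~\ref{prop:four} handles the vectors with $x_5+\cdots+x_{n-3k+4}\leq0$, including all those with at most four positive terms.
For general vectors, the computation in~\cite{HS} is still the only proof we know.

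\subsection{Conclusions}

The value $f(4)=14$ needs neither a search nor a linear programming solver.
Extending the argument to $k=5$ will take more than a longer table of the same kind.
For $(n,k)=(17,5)$ and $t=10$, the values $p_4=p_5=1$ and $p_0=\cdots=p_3=0$ satisfy every inequality in Lemma~\ref{lma:cover}, yet they give only $c_4+c_5=1722<1820=\binom{16}4$.
A natural next step is to use partitions whose omitted elements include a small positive term.

\end{document}
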